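\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathscr{H}}
\def\cB{\mathscr{B}}
\def\cD{\mathscr{D}}
\def\Gcd{\mathscr{G}_{\rm cd}}
\def\Gac{\mathscr{G}_{\rm ac}}
\def\sm{\setminus}
\def\d{\partial}
\def\ms{\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Weak Constant Density and the Uniform Rectifiability of Metric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
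\maketitle

\noindent{\bf Abstract.}
Let $X$ be an Ahlfors $k$-regular geodesic space that is homeomorphic to $\R^k$
and satisfies the weak constant density condition. Bate, Hyde and Schul proved
that $X$ is uniformly rectifiable when $k=2$. We show that this fails for every
$k\ge4$, even for smooth Riemannian metrics. We also prove that it holds for every
$k\ge 2$ if, in most balls, cycles of dimension at most $k-2$ bound in a ball of
comparable size. This extra condition is automatic when $k=2$, and $k-2$ cannot be
replaced by an integer smaller than $k-2\sqrt{2k}-2$.

\ms\noindent{\bf R\'esum\'e en Fran\c cais.}
Soit $X$ un espace g\'eod\'esique Ahlfors-r\'egulier de dimension $k$, hom\'eomorphe
\`a $\R^k$, qui v\'erifie la condition faible de densit\'e constante. Bate, Hyde et
Schul ont montr\'e que $X$ est uniform\'ement rectifiable si $k=2$. On montre que c'est
faux pour tout $k\ge4$, et que c'est vrai en toute dimension si, dans la plupart des
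boules, les cycles de dimension au plus $k-2$ bordent dans une boule de taille comparable.

\ms\noindent{\bf Key words/Mots cl\'es.}
Uniform rectifiability, densities, metric manifolds, topological degree, Carnot groups.

\tableofcontents

\section{Introduction}
\subsection{Statement of Results}

This paper is about the following question. A metric space is homeomorphic to $\R^k$,
and at most places and scales it carries a measure that gives a mass close to $t^k$ to
the balls of radius $t$. Must it be uniformly rectifiable?

For subsets of Euclidean space no topology is needed. Preiss \cite{Preiss} proved that
a measure with a positive and finite $k$-density almost everywhere is rectifiable.
David and Semmes \cite{DS} introduced a quantitative form of this hypothesis, the weak
constant density condition, and showed that it characterizes uniform rectifiability in
dimensions $1$ and $2$ and in codimension $1$. Tolsa \cite{Tolsa} settled the other cases.
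In metric spaces, where uniform rectifiability was developed in \cite{BHS1}, the
condition is still necessary \cite{Krandel}, but a snowflaked line shows that it is not
sufficient. Bate, Hyde and Schul \cite{BHS2} recently proved that it is sufficient for
geodesic planes, and pointed out that their methods are confined to $k=2$.
Here we study the higher dimensions.

Throughout, $k\ge2$ is an integer, $(X,d)$ is a complete metric space, $B(x,r)$ is an
open ball, and $\mu=\H^k$ is the Hausdorff measure, normalized to agree with Lebesgue
measure in $\R^k$. We always assume that $X$ is {\it Ahlfors regular}, that is,
\begin{equation}\label{AR}
C_0^{-1}r^k\le\mu(B(x,r))\le C_0r^k\ \text{ for $x\in X$ and $r>0$.}
\end{equation}
We call $X$ {\it uniformly rectifiable} if there are $\theta>0$ and $L\ge1$ such that,
for $x\in X$ and $r>0$, one can find $F\subset\R^k\cap B(0,r)$ and an $L$-Lipschitz map
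$g:F\to X$ with $\mu(B(x,r)\cap g(F))\ge\theta r^k$.

A subset of $X\times(0,\infty)$ is a {\it Carleson set} if it is contained in a Borel
set $\cB$ for which
\begin{equation}\label{Carleson}
\int_{B(x,r)}\int_0^r{\bf 1}_{\cB}(y,t)\,\frac{dt\,d\mu(y)}{t}\le Cr^k
\ \text{ for $x\in X$ and $r>0$.}
\end{equation}

\begin{definition}
Let $\Gcd(\varepsilon)$ be the set of pairs $(x,r)$ for which there is a Borel measure
$\sigma$ on $X$ such that
\begin{equation}\label{cd}
|\sigma(B(y,t))-t^k|\le\varepsilon r^k\ \text{ for $y\in B(x,r)$ and $0<t\le r$.}
\end{equation}
Let $\Gcd(C_1,\varepsilon)$ be the set of pairs for which, in addition, $\sigma$ can be
chosen to satisfy \eqref{AR} with the constant $C_1$. We say that $X$ satisfies the
{\it weak constant density condition} (WCD) if, for some $C_1$ and every
$\varepsilon>0$, the complement of $\Gcd(C_1,\varepsilon)$ is a Carleson set.
\end{definition}

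This is the definition of \cite{DS}. In \cite{BHS2} it is written with dyadic cubes,
which only changes $\varepsilon$ by a constant factor. Theorems A and B of \cite{BHS2}
show that an Ahlfors $2$-regular geodesic space which is homeomorphic to $\R^2$ and
satisfies the WCD is uniformly rectifiable.

To say that $X$ is geodesic gives a control on how $0$-dimensional cycles bound.
We shall need the analogue for other cycles. All homology groups are singular
homology groups with coefficients in $\Z/2$.

\begin{definition}
For an integer $q\ge0$ and $M\ge1$, let $\Gac(q,M)$ be the set of pairs $(x,r)$ such
that the maps of reduced homology groups
\begin{equation}\label{ac}
\widetilde H_j(B(x,r))\to\widetilde H_j(B(x,Mr)),\qquad 0\le j\le q,
\end{equation}
induced by the inclusion, are zero. We say that $X$ is {\it weakly $q$-acyclic} if the
complement of $\Gac(q,M)$ is a Carleson set for some $M$.
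\end{definition}

Every geodesic space is weakly $0$-acyclic, because its balls are path connected.
Our first result is that the theorem of \cite{BHS2} does not extend as it stands.

\begin{theorem}\label{t:neg}
For each $k\ge4$ there is a complete smooth Riemannian metric on $\R^k$ which is Ahlfors
regular of dimension $k$ and satisfies the WCD, but is not uniformly rectifiable.
Moreover, if $s\ge2$ is any integer such that $s(s+1)/2\le k-1$, the metric can be chosen
weakly $q$-acyclic, with $q=s(s-1)/2-1$.
\end{theorem}

The second one is the extension that does hold.

\begin{theorem}\label{t:pos}
Let $k\ge2$, and let $X$ be a complete geodesic space which is Ahlfors regular of
dimension $k$, homeomorphic to $\R^k$, and weakly $(k-2)$-acyclic. If the complement of
$\Gcd(10^{-k})$ is a Carleson set, then $X$ is uniformly rectifiable.
\end{theorem}

Krandel \cite{Krandel} proved that every uniformly rectifiable metric space satisfies
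the WCD (see also \cite[Theorem 1.1]{BHS2}). Thus we get a characterization.

\begin{corollary}
Let $X$ be a complete geodesic space which is Ahlfors regular of dimension $k\ge2$,
homeomorphic to $\R^k$, and weakly $(k-2)$-acyclic. Then $X$ is uniformly rectifiable
if and only if it satisfies the WCD.
\end{corollary}

\begin{remarks}
1. When $k=2$ the acyclicity assumption is automatic, so Theorem \ref{t:pos} contains
the planar theorem of \cite{BHS2}, with a shorter proof. Our value of $\varepsilon$ does
not depend on $C_0$, and we ask for no regularity of the measures $\sigma$.
When $k=3$, the assumption only concerns loops.

\ms
2. Take the largest $s$ in Theorem \ref{t:neg}. Then $(s+1)(s+2)/2\ge k$ and
$s<\sqrt{2k}$, so $q\ge k-2s-2>k-2\sqrt{2k}-2$. Thus Theorem \ref{t:pos} needs
acyclicity in all degrees but the last $O(\sqrt k)$. It also needs $X$ to be geodesic:
Example \ref{ex} satisfies all the other assumptions, for any $k\ge2$.

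\ms
3. G.\,C.~David \cite{GCD} proved that complete, oriented, Ahlfors $k$-regular and
linearly locally contractible $k$-manifolds are locally uniformly rectifiable, and
\cite[Theorem B]{BHS2} allows a Carleson set of exceptional balls when $X$ is a geodesic
plane. In our terms these assumptions include the degree $k-1$. In Theorem \ref{t:pos},
the top degree is supplied by the density. We use neither of these two results.

\ms
4. We do not know the smallest $q$ for which weak $q$-acyclicity is enough in
Theorem \ref{t:pos}. In particular, the case of a geodesic metric on $\R^3$ with no
assumption on loops remains open. It is the only dimension where we do not decide
whether the statement of \cite{BHS2} holds unchanged.
\end{remarks}

\subsection{Outline}

Section \ref{s:prelim} collects three preliminary lemmas. Theorem \ref{t:pos} is proved
in Section \ref{s:pos}. In Subsection \ref{s:neck} we use the density to find, in every
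ball, a comparable ball where $(k-1)$-cycles bound too. The idea of looking at the
farthest point of a bubble comes from \cite{BHS2}. In Subsection \ref{s:degree} we build
a Lipschitz map of odd degree on that ball, by a nerve argument of the kind used by
Gromov \cite{Gromov} and Semmes \cite{Semmes}. In Subsection \ref{s:section} we invert
this map on a large set. That step is in the spirit of the theorems of David
\cite{David} and Jones \cite{Jones} on big bi-Lipschitz pieces, but the degree allows a
direct proof.

Section \ref{s:examples} contains the proof of Theorem \ref{t:neg}. It is noted in
\cite{BHS2} that the Heisenberg group has constant density and is not rectifiable. We
take a Riemannian Carnot group, multiply it by a sphere that makes up the difference
between its topological and homogeneous dimensions, and cap off the product.

\section{Preliminary Results}\label{s:prelim}

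In this section and the next one, $X$ is complete, satisfies \eqref{AR}, and is
homeomorphic to $\R^k$. It is therefore proper, and its bounded sets are its relatively
compact sets. We write $\overline B(x,r)=\{y\,;\,d(x,y)\le r\}$. Constants may depend on
$X$, but never on the ball under consideration.

\subsection{Balls that avoid a Carleson set}

\begin{lemma}\label{l:carleson}
Let $\cB$ be a Carleson set and $0<\tau<1$. There is $c>0$ such that, for $x\in X$ and
$r>0$, we can find $x_1\in B(x,r/2)$ and $r_1\in[cr,r/2]$ with the following property.
For all $y\in B(x_1,r_1)$ and $t\in[\tau r_1,r_1]$, there is a pair $(y',t')\notin\cB$
such that
\begin{equation}\label{near}
d(y,y')<t\quad\text{and}\quad 2t\le t'\le4t.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\cB$ is Borel, and we measure its subsets with $d\mu\,dt/t$.
Set $\rho_m=(\tau/8)^mr/2$ for $m\ge0$. Suppose that the property fails for $r_1=\rho_m$
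and every $x_1\in B(x,r/2)$. Then for each such $x_1$, $\cB$ contains a box
$B(y,t)\times[2t,4t]$, of measure at least $C^{-1}(\tau\rho_m)^k$, inside
$B(x_1,2\rho_m)\times[2\tau\rho_m,4\rho_m]$. Let $x_1$ run through a maximal
$4\rho_m$-separated subset of $B(x,r/2)$. We get at least $C^{-1}(r/\rho_m)^k$ disjoint
boxes, so the part of $\cB$ in $B(x,2r)\times[2\tau\rho_m,4\rho_m]$ has measure at least
$C^{-1}\tau^kr^k$. The intervals $[2\tau\rho_m,4\rho_m]$ are disjoint and contained in
$(0,2r]$. By \eqref{Carleson}, this can happen for at most $C\tau^{-k}$ values of $m$.
\end{proof}

\subsection{Coverings of multiplicity $k+1$}

\begin{lemma}\label{l:cover}
There is $A\ge1$ such that, for each $\delta>0$, $X$ has a locally finite open covering
$\{U_i\}$ with $\diam U_i\le A\delta$, for which no point lies in more than $k+1$ sets,
and a partition of unity $\{\varphi_i\}$ such that $\varphi_i$ is
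$A\delta^{-1}$-Lipschitz and $\{\varphi_i>0\}=U_i$.
\end{lemma}

\begin{proof}
By \eqref{AR} the Assouad dimension of $X$ is $k$, and Le Donne and Rajala \cite{LR}
proved that the Nagata dimension of a metric space is at most its Assouad dimension.
This means that $X$ is covered by sets $D_i$ of diameter at most $C\delta$, with $C$
independent of $\delta$, such that every set of diameter at most $4\delta$ meets at most
$k+1$ of them. Set $\psi_i=(\delta-\dist(\cdot,D_i))_+$ and $U_i=\{\psi_i>0\}$.
Each ball of radius $\delta$ meets at most $k+1$ sets $U_i$. The sum $\psi=\sum\psi_i$ is
at least $\delta$ and is $2(k+1)$-Lipschitz, so $\varphi_i=\psi_i/\psi$ is
$(2k+3)\delta^{-1}$-Lipschitz.
\end{proof}

\subsection{Degree and duality}

Fix a homeomorphism between $X$ and $\R^k$. If $V\subset X$ is open and bounded,
$f:\overline V\to\R^k$ is continuous, and $y\notin f(\d V)$, the Brouwer degree
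$\deg(f,V,y)$ is then defined. It is locally constant in $y$, additive in $V$, invariant
under homotopies that keep $y$ out of the image of $\d V$, and zero when $y\notin f(V)$.

\begin{lemma}\label{l:dual}
If every bounded component of $X\sm\overline B(y,t)$ is contained in $B(y,10t)$, then
the map $\widetilde H_{k-1}(B(y,t))\to\widetilde H_{k-1}(B(y,10t))$ is zero.
\end{lemma}

\begin{proof}
Let $\widehat X=X\cup\{\infty\}$, which is a $k$-sphere. For a nonempty open set
$U\subset X$, Alexander duality \cite[Section 6.2]{Spanier} identifies
$\widetilde H_{k-1}(U)$ with the reduced \v Cech group of degree $0$ of
$\widehat X\sm U$. This is the group of locally constant functions from
$\widehat X\sm U$ to $\Z/2$, modulo constants, and inclusions of open sets correspond to
restrictions of functions. The union of $\{\infty\}$ and the unbounded components of
$X\sm\overline B(y,t)$ is connected. It contains $\widehat X\sm B(y,10t)$ and is
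contained in $\widehat X\sm B(y,t)$. So every locally constant function on the latter
set is constant on the former.
\end{proof}

\section{Proof of the rectifiability result - Theorem \ref{t:pos}}\label{s:pos}

\subsection{The density rules out bubbles}\label{s:neck}

In this subsection $X$ satisfies the assumptions of Theorem \ref{t:pos}, and $M$ is such
that the complement of $\Gac(k-2,M)$ is a Carleson set.

\begin{lemma}\label{l:bubble}
Let $H$ be a bounded component of $X\sm\overline B(y,t)$, and suppose that
$\zeta=\sup_{z\in H}d(y,z)$ is at least $10t$. Then $\Gcd(10^{-k})$ contains no pair
$(y',t')$ such that $d(y,y')<2\zeta$ and $4\zeta\le t'\le8\zeta$.
\end{lemma}

\begin{proof}
Since $\overline H$ is compact and $\d H\subset\overline B(y,t)$, there is $z\in H$ with
$d(y,z)=\zeta$. We claim that
\begin{equation}\label{swallow}
B(z,2\zeta)\subset B(y,3\zeta/2).
\end{equation}
Let $w\in B(z,2\zeta)$. If $w\in H$, then $d(y,w)\le\zeta$. Otherwise a geodesic from
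$z$ to $w$ meets $\overline B(y,t)$ at some point $p$. Since $d(z,p)\ge\zeta-t$, we get
$d(p,w)<\zeta+t$, and $d(y,w)<\zeta+2t<3\zeta/2$. This proves \eqref{swallow}.

Suppose that $(y',t')$ is as in the statement and lies in $\Gcd(10^{-k})$.
Both $y$ and $z$ lie in $B(y',t')$, so \eqref{cd} applies to the two balls in
\eqref{swallow}, with an error of at most $(4\zeta/5)^k$ for each. Hence
$2^k-(3/2)^k\le2(4/5)^k$. This is false for $k\ge2$, where the left-hand side is at
least $7/4$ and the right-hand side at most $32/25$.
\end{proof}

This excludes the bubbles whose size is a scale where we control the density.
We avoid the larger ones by staying away from a few geodesic rays.

\begin{proposition}\label{p:acyclic}
Set $M_1=10M$. For each $\kappa\in(0,1)$ there is $c>0$ such that every ball $B(x,r)$
contains a ball $B(x_0,\rho)$, with $cr\le\rho\le r/2$, for which
\begin{equation}\label{good}
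(y,t)\in\Gac(k-1,M_1)\ \text{ for $y\in B(x_0,\rho)$ and $\kappa\rho\le t\le\rho$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in(0,10^{-2})$ be a small constant, to be chosen in terms of $k$ and $C_0$.
Apply Lemma \ref{l:carleson} to the complement of $\Gcd(10^{-k})\cap\Gac(k-2,M)$, with
$\tau=a\kappa$. This gives $x_1$ and $r_1$, and we set $\rho=ar_1$.

Let $Z$ be a maximal $(r_1/20)$-separated subset of $B(x_1,r_1)$. It has at most $C$
points. Since $X$ is proper, geodesic and unbounded, each $z\in Z$ is the origin of a
geodesic ray $\gamma_z$, which does not return to $B(x_1,r_1)$ after time $2r_1$.
The points of $B(x_1,r_1/4)$ that lie within $2\rho$ of one of these rays are thus
covered by $Ca^{-1}$ balls of radius $4\rho$, and their measure is at most
$Ca^{k-1}r_1^k$. Since $k\ge2$, we may fix $a$ so small that there is a point
$x_0\in B(x_1,r_1/4)$ with
\begin{equation}\label{rays}
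\dist(x_0,\gamma_z)>2\rho\ \text{ for } z\in Z.
\end{equation}
Notice that $B(x_0,\rho)\subset B(x_1,r_1/2)\subset B(x,r)$.

Let $y\in B(x_0,\rho)$ and $t\in[\kappa\rho,\rho]$ be given. Then
$\tau r_1\le t\le r_1$, so there is a pair $(y',t')\in\Gac(k-2,M)$ that satisfies
\eqref{near}. Since $B(y,t)\subset B(y',t')$ and $B(y',Mt')\subset B(y,5Mt)$, the degrees
$j\le k-2$ are taken care of.

For the degree $k-1$ we use Lemma \ref{l:dual}. Suppose that $X\sm\overline B(y,t)$ has
a bounded component $H$ with $\zeta=\sup_{z\in H}d(y,z)\ge10t$. If $\zeta\le r_1/2$, the
property of Lemma \ref{l:carleson}, applied to the pair $(y,2\zeta)$, contradicts
Lemma \ref{l:bubble}. So $\zeta>r_1/2$. The set $H$ is connected and its closure meets
$\overline B(y,t)$, so it contains a point $w$ with $d(y,w)=r_1/4$. The ball
$B(w,r_1/10)$ is connected and does not meet $\overline B(y,t)$, hence it is contained
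in $H$. It also contains a point $z\in Z$, because $w\in B(x_1,r_1)$. The ray $\gamma_z$
must leave the bounded set $H$, so it meets $\overline B(y,t)\subset B(x_0,2\rho)$.
This contradicts \eqref{rays}. Thus Lemma \ref{l:dual} applies, and \eqref{good} follows.
\end{proof}

\subsection{A Lipschitz map of odd degree}\label{s:degree}

From now on the density and the geodesics play no role.

\begin{proposition}\label{p:degree}
For each $M_1\ge1$ there are $\kappa,b\in(0,1)$ with the following property. If
\eqref{good} holds, there are an open set $V\subset B(x_0,\rho/2)$, a $1$-Lipschitz map
$f:X\to\R^k$, and an open cube $I\subset\R^k$ of sidelength $b\rho$, such that
\begin{equation}\label{odd}
I\cap f(\d V)=\emptyset\quad\text{and}\quad\deg(f,V,y)\text{ is odd for }y\in I.
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be as in Lemma \ref{l:cover}, and set
\[
\kappa=\frac1{10A(2M_1)^k},\qquad\delta=\kappa\rho,\qquad
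R_j=(2M_1)^jA\delta\ \text{ for }0\le j\le k.
\]
Thus $R_k=\rho/10$. For $j\le k-1$ we have $2R_j\in[\kappa\rho,\rho]$, so \eqref{good}
says that
\begin{equation}\label{fill}
\begin{gathered}
\text{for $y\in B(x_0,\rho)$ and $0\le j\le k-1$,}\\
\text{every reduced $j$-cycle in $B(y,2R_j)$ bounds in $B(y,R_{j+1})$.}
\end{gathered}
\end{equation}

Let $\{U_i\}$ and $\{\varphi_i\}$ be given by Lemma \ref{l:cover}, so that
$\diam U_i\le R_0$. The nerve $\mathscr N$ of the covering is the complex whose
simplices are the finite nonempty sets $S$ of indices such that
$V_S=\bigcap_{i\in S}U_i$ is not empty. Its dimension is at most $k$. Pick
$x_S\in V_S$ for each $S$.

Transfer to $X$ a standard triangulation of $\R^k$, and let $K$ be the finite complex
formed by the $k$-simplices that meet $\overline B(x_0,\rho/2)$ and their faces. We take
the mesh so small that the closed star of each vertex $v$ of $K$ is contained in some
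$U_{i(v)}$. Then $v\mapsto i(v)$ defines a simplicial map $\psi:K\to\mathscr N$, and
$T\subset V_{\psi(T)}$ for each simplex $T$ of $K$. We denote by $\psi_\sharp$ the
induced map on chains mod $2$. We order the vertices of $K$, so as to see its simplices
as singular simplices, and we pick a vertex $y_T$ in each $T$. All the points $y_T$ and
$x_{\psi(T)}$ lie within $\rho/2+2R_0$ of $x_0$, so \eqref{fill} applies to them.

We first construct a chain map $\alpha$ from the simplicial chains of $\psi(K)$ to the
singular chains of $X$, such that
\begin{equation}\label{alpha}
\alpha(S)\text{ is supported in }B(x_S,R_j)\text{ when }\dim S=j.
\end{equation}
For a vertex $S$, $\alpha(S)$ is the point $x_S$. If $\dim S=j\ge1$, then
$d(x_S,x_{S'})\le R_0$ for each face $S'$ of $S$. So $\alpha(\d S)$ is a reduced cycle in
$B(x_S,2R_{j-1})$, and \eqref{fill} gives $\alpha(S)$.

Next we define, for each simplex $T$ of $K$ of dimension $j\le k-1$, a singular
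$(j+1)$-chain $h(T)$, supported in $B(y_T,R_{j+1})$, such that
\begin{equation}\label{homotopy}
\d h(T)=T+\alpha\psi_\sharp(T)+h(\d T).
\end{equation}
When $j=0$ the last term is absent and the right-hand side is a sum of two points. When
$j\ge1$ it is a cycle, by \eqref{homotopy} for the faces of $T$. In both cases it is
supported in $B(y_T,2R_j)$, and \eqref{fill} gives $h(T)$.

Let $\Omega$ be the sum of all the $k$-simplices of $K$. Its boundary is composed of
simplices that do not meet $\overline B(x_0,\rho/2)$, and $\Omega$ represents the nonzero
element of $H_k(X,X\sm\{x_0\})$. Also, the support of $h(\d\Omega)$ does not contain
$x_0$, because $R_k<\rho/2$. By \eqref{homotopy},
\[
\Omega+\alpha\psi_\sharp(\Omega)+h(\d\Omega)
\]
is a $k$-cycle, hence a boundary, since $H_k(\R^k)=0$. So $\alpha\psi_\sharp(\Omega)$
also represents the nonzero element of $H_k(X,X\sm\{x_0\})$, and its support contains
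$x_0$. By \eqref{alpha}, there is a $k$-simplex $S=\{i_0,\dots,i_k\}$ such that
$d(x_S,x_0)<R_k$ and
\begin{equation}\label{count}
\text{the number of $k$-simplices $T$ of $K$ with $\psi(T)=S$ is odd.}
\end{equation}
Set $V=V_S$. Then $V\subset B(x_0,\rho/5)$.

Let $\Delta=\{\xi\in[0,1]^{k+1}\,;\,\sum\xi_l=1\}$, and set
$\Phi=(\varphi_{i_0},\dots,\varphi_{i_k})$. Let $\Psi=(\beta_{i_0},\dots,\beta_{i_k})$,
where the $\beta_i$ are the barycentric coordinates of the piecewise affine map defined
by $\psi$. Both $\varphi_i$ and $\beta_i$ vanish outside of $U_i$, and a point of $V$ lies
in no $U_i$ with $i\notin S$. So $\Phi$ and $\Psi$ map $\overline V$ to $\Delta$. A point
of $\d V$ lies outside of some $U_{i_l}$, and there the $l$-th coordinates of $\Phi$ and
$\Psi$ both vanish. Thus the linear homotopy from $\Phi$ to $\Psi$ maps $\d V$ to
$\d\Delta$, and the two maps have the same degree over the interior of $\Delta$.

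An interior point of $\Delta$ has exactly one preimage under $\Psi$ in the interior of
each simplex $T$ in \eqref{count}, where $\Psi$ is an affine isomorphism, and it has no
other preimage. So this degree is odd. We take
$f=(A\sqrt k)^{-1}\delta\,(\varphi_{i_1},\dots,\varphi_{i_k})$ and $I=(0,b\rho)^k$, with
$b=\kappa/(Ak^{3/2})$.
\end{proof}

\subsection{Big pieces of bi-Lipschitz images}\label{s:section}

\begin{proposition}\label{p:section}
Let $V\subset B(x_0,\rho)$ be open, let $f:X\to\R^k$ be $1$-Lipschitz, and let $I$ be an
open cube of sidelength $b\rho$ such that \eqref{odd} holds. Then there are a Borel set
$F\subset I$, with $|F|\ge\frac12(b\rho/10)^k$, and an $L$-Lipschitz map $g:F\to V$ such
that $f(g(y))=y$ for $y\in F$. The constant $L$ depends only on $k$, $C_0$, and $b$.
\end{proposition}

\begin{proof}
After a dilation and a translation, we may assume that $I=(-5,5)^k$ and $\rho=10/b$.

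We start by selecting the points with a small preimage. Let $\nu$ be the image under $f$
of the restriction of $\mu$ to $B(x_0,\rho+2\sqrt k)$. Its total mass is at most $C$.
By the weak type inequality for the maximal function of $\nu$, there are a constant
$N_0$ and a compact set $E\subset[0,1]^k$, with $|E|\ge3/4$, such that
$\nu(B(y,t))\le N_0t^k$ for $y\in E$ and $t>0$.

Let $y\in E$ and $0<t\le2\sqrt k$. The balls of radius $t/2$ centered on a $t$-separated
subset of $\overline V\cap f^{-1}(B(y,t))$ are disjoint, and $f$ maps them into
$B(y,2t)$. So such a subset has at most $N$ points, where we fix an integer
$N\ge\max(4^kC_0N_0,\rho)$. Consequently,
\begin{equation}\label{regular}
\overline V\cap f^{-1}(B(y,t))\text{ is covered by $N$ balls of radius $t$,}
\end{equation}
and the fiber $S_y=\overline V\cap f^{-1}(y)$ has at most $N$ points. Notice that
$S_y\subset V$, by \eqref{odd}.

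Set $\Lambda=4\sqrt kN$. For $j\ge0$, let $E_j$ be the set of $y\in E$ such that $S_y$
contains two points whose distance lies in $[2\Lambda2^{-j},10\Lambda2^{-j}]$. This set
is compact. A given distance is counted for at most three values of $j$, so
\begin{equation}\label{few}
\sum_{j\ge0}{\bf 1}_{E_j}\le3N^2.
\end{equation}

Next we choose a grid. For $\omega\in[0,1)^k$ and $j\ge0$, let $\cD_j$ be the collection
of cubes $\omega+2^{-j}(n+[0,1)^k)$, $n\in\Z^k$, and let $Q_j(y)$ be the one that contains
$y$. Set $\eta=(24kN^2)^{-1}$, and let $F$ be the set of $y\in E$ such that
\begin{equation}\label{inside}
\dist(y,\d Q_j(y))\ge\eta2^{-j}\ \text{ for every $j\ge0$ such that }y\in E_j.
\end{equation}
For given $y$ and $j$, the inequality fails for a set of $\omega$ of measure at most
$2k\eta$. The sets $E_j$ do not depend on $\omega$, so by \eqref{few} the average of
$|E\sm F|$ over $\omega$ is at most $6kN^2\eta=1/4$. We fix $\omega$ so that
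$|F|\ge1/2$.

We now define $g$. For a cube $Q\in\cD_j$ that meets $E$, let $3Q$ be the open
concentric cube that is three times larger. Then $3Q\subset I$. Let $W$ be a component
of the open set $V\cap f^{-1}(3Q)$. It is open, and $f(\d W)$ does not meet $3Q$, so
$\deg(f,W,\cdot)$ is constant on $3Q$. If $y\in Q\cap E$, then
$3Q\subset B(y,2\sqrt k\,2^{-j})$. Since $W$ is connected, \eqref{regular} yields
\begin{equation}\label{diam}
\diam W\le\Lambda2^{-j}.
\end{equation}
By \eqref{odd} and the additivity of the degree, when $Q\in\cD_0$ one of these
components has an odd degree. We choose one and call it $W_Q$. Suppose that $W_Q$ has
been chosen, and that $Q'$ is a child of $Q$ that meets $E$. Then $3Q'\subset3Q$, and by
additivity again $V\cap f^{-1}(3Q')$ has a component $W_{Q'}\subset W_Q$ with an odd
degree. This defines $W_Q$ for all the cubes that meet $E$.

For $y\in F$, the compact sets $\overline W_{Q_j(y)}$ decrease, and by \eqref{diam} they
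shrink to a single point $g(y)$. Clearly $f(g(y))=y$, so $g(y)\in S_y\subset V$.

It remains to check that $g$ is Lipschitz. Let $y,y'\in F$ be distinct, and set
$D=d(g(y),g(y'))$. Since $0<D\le2\rho\le8\Lambda$, there is $j\ge0$ such that
\[
4\Lambda2^{-j}<D\le8\Lambda2^{-j}.
\]
Suppose that $|y-y'|<\eta2^{-j}$. Then $y\in3Q_j(y')$, and since $W_{Q_j(y')}$ has an odd
degree, it contains a point $p\in S_y$. By \eqref{diam}, $d(p,g(y'))\le\Lambda2^{-j}$, so
\[
3\Lambda2^{-j}\le d(p,g(y))\le9\Lambda2^{-j}.
\]
Thus $y\in E_j$, and \eqref{inside} shows that $y'\in Q_j(y)$. But then $g(y)$ and
$g(y')$ both lie in $\overline W_{Q_j(y)}$, and $D\le\Lambda2^{-j}$, a contradiction.
So $|y-y'|\ge\eta2^{-j}\ge\eta D/(8\Lambda)$, and we can take $L=8\Lambda/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Set $M_1=10M$, and let $\kappa$ and $b$ be as in Proposition \ref{p:degree}. Given a ball
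$B(x,r)$, Proposition \ref{p:acyclic} provides a ball $B(x_0,\rho)\subset B(x,r)$ that
satisfies \eqref{good}, with $cr\le\rho\le r/2$. Propositions \ref{p:degree} and
\ref{p:section} then give $F$ and an $L$-Lipschitz map $g:F\to B(x_0,\rho/2)$, whose
inverse is the restriction of the $1$-Lipschitz map $f$. Hence $\diam F\le\rho$, so that
a translate of $F$ lies in $B(0,r)$, and
\[
\mu(g(F))\ge|F|\ge\tfrac12(bc/10)^kr^k.
\]
The constants do not depend on $x$ or $r$, so $X$ is uniformly rectifiable.
\end{proof}

\section{Some examples - Proof of Theorem \ref{t:neg}}\label{s:examples}

\subsection{The group}

Let $k\ge4$ and $s\ge2$ be such that $n=k-1-s(s+1)/2\ge0$. The value $s=2$ is always
allowed. Let $G$ be the simply connected Lie group whose Lie algebra has a basis
$e_0,e_1,\dots,e_s,e_1',\dots,e_n'$, with the brackets
\[
[e_0,e_i]=e_{i+1},\qquad1\le i<s,
\]
and no other nonzero bracket of basis vectors, up to antisymmetry. This is a Carnot
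group. Its first layer is spanned by $e_0$, $e_1$ and the $e_l'$, and its layer of order
$i\ge2$ by $e_i$. Its topological dimension is $m=1+s+n$, and its homogeneous dimension
is $k$. We set
\[
p=k-m=s(s-1)/2\ge1.
\]
When $k=4$, $G$ is the Heisenberg group and $p=1$.

Give $G$ the left-invariant Riemannian metric for which the basis is orthonormal. Let
$d_G$ be its distance, and $\lambda$ its volume, which is a bi-invariant Haar measure.
Let $d_c\ge d_G$ be the Carnot--Carath\'eodory distance of the first layer. We write
$B_G$ and $B_c$ for the corresponding balls. The dilation $\delta_t$ multiplies $d_c$ by
$t$ and $\lambda$ by $t^k$. In particular, the balls $B_c$ are contractible.

We need two known facts. The first one, due to Pansu \cite{Pansu}, is that
$d_c(e,g)/d_G(e,g)$ tends to $1$ when $g$ tends to infinity. It implies that
\begin{equation}\label{pansu}
d_c\le2d_G+C\quad\text{and}\quad
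\lim_{t\to\infty}t^{-k}\lambda(B_G(g,t))=\lambda(B_c(e,1)).
\end{equation}
The second one is due to Magnani \cite{Magnani}, and to Ambrosio and Kirchheim \cite{AK}
for the Heisenberg group. If the first layer of a Carnot group contains no
$k$-dimensional subalgebra, then every Lipschitz image of a subset of $\R^k$ has
vanishing $\H^k$-measure for $d_c$. Here the first layer has dimension $n+2<k$, and
$\H^k$ is a multiple of $\lambda$. Thus
\begin{equation}\label{unrect}
\lambda(h(F))=0\ \text{ when $F\subset\R^k$ and $h:F\to(G,d_c)$ is Lipschitz.}
\end{equation}

Let $u:G\to\R$ be the homomorphism whose differential is $1$ on $e_0$ and $0$ on the
other basis vectors, and let $G_0$ be its kernel, which is diffeomorphic to $\R^{m-1}$.
The function $u$ is $1$-Lipschitz for $d_G$. The curves $t\mapsto g\exp(te_0)$ have unit
speed, and $u$ grows at unit rate along them.

\subsection{The manifold}

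Let $\Sigma\subset[0,\infty)\times\R^{p+1}$ be a half-cylinder with a smooth cap. That
is, $\Sigma$ is a smooth hypersurface, diffeomorphic to $\R^{p+1}$, such that
$\Sigma\cap\{t\le1\}$ is compact and $\Sigma\cap\{t\ge1\}=[1,\infty)\times S^p$, where
$t$ is the first coordinate. We set
\begin{equation}\label{X}
X=\big\{(g,w)\in G\times\R^{p+1}\,;\,(u(g),w)\in\Sigma\big\},
\end{equation}
with the induced Riemannian metric. This is a closed submanifold, so it is complete, and
$\mu$ is its Riemannian volume. The map $(g_0,t,w)\mapsto(g_0\exp(te_0),w)$ is a
diffeomorphism from $G_0\times\Sigma$ to $X$. Thus $X$ is diffeomorphic to
$\R^{m+p}=\R^k$.

Let $P:X\to G$ be the projection, which is proper and $1$-Lipschitz, and write $u$ for
$u\circ P$ too. The region $\{u>1\}$ of $X$ is the region $\{u>1\}$ of the homogeneous
manifold $G\times S^p$. The group $G_0$ acts on $X$ by isometries, and cocompactly on
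$\{u\le3\}$. This has two consequences.

First, $X$ has bounded curvature and a positive injectivity radius. So there is $t_0>0$
such that, for $y\in X$ and $t\le t_0$,
\begin{equation}\label{small}
B(y,t)\text{ is contractible}\quad\text{and}\quad
|\mu(B(y,t))-\omega_kt^k|\le Ct^{k+2},
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$.

Second, $\mu(P^{-1}(B_G(g,1)))\le C$ for all $g\in G$. Let $Y\subset G$, and let $Y^+$ be
its open $1$-neighborhood for $d_G$. We integrate the last bound over $g\in Y^+$, use
Fubini's theorem, and get that
\begin{equation}\label{push}
\mu(P^{-1}(\overline Y))\le C\lambda(Y^+).
\end{equation}

If $u(y)\ge t+1$, the paths of length less than $t$ that start from $y$ stay in
$\{u>1\}$. Then $B(y,t)$ is the corresponding ball of $G\times S^p$, and
\begin{equation}\label{product}
B_G(P(y),t-\pi)\times S^p\subset B(y,t)\subset B_G(P(y),t)\times S^p.
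\end{equation}
By \eqref{pansu}, there is $v>0$ such that
\begin{equation}\label{large}
t^{-k}\mu(B(y,t))\to v\ \text{ as $t\to\infty$, uniformly for }u(y)\ge t+1.
\end{equation}

\begin{lemma}
The space $X$ is Ahlfors regular. For $0<t_1<T$, the set
\begin{equation}\label{bad}
\cB(t_1,T)=\{(y,t)\,;\,t_1\le t\le T\}\cup\{(y,t)\,;\,t\ge1\text{ and }u(y)\le4t\}
\end{equation}
is a Carleson set.
\end{lemma}

\begin{proof}
The upper bound in \eqref{AR} follows from \eqref{small} for $r\le t_0$, and from
\eqref{push} and \eqref{pansu} for $r\ge t_0$. The lower bound follows from \eqref{small}
when $r$ stays bounded. For large $r$, notice that $x$ lies on an isometric copy
$\{g_0\}\times\Sigma$ of $\Sigma$. By moving along it, we reach a point $y$ such that
$u(y)\ge r/3+1$ and $d(x,y)\le r/3+C$. Then $B(x,r)\supset B(y,r/3)$, and \eqref{large}
gives the lower bound.

The first set in \eqref{bad} is clearly a Carleson set. For the second one, let
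$x\in X$ and $1\le t\le r$, and set
\[
Y=\{g\in B_G(P(x),r+1)\,;\,|u(g)|\le5t\}.
\]
The sets $Y\exp(11lte_0)$, where $l$ is an integer and $0\le l\le r/t$, are disjoint,
have the same measure, and lie in $B_G(P(x),13r)$. So $\lambda(Y)\le Ctr^{k-1}$, and by
\eqref{push}
\[
\mu(\{y\in B(x,r)\,;\,u(y)\le4t\})\le Ctr^{k-1}.
\]
We integrate this against $dt/t$ over $[1,r]$ and get \eqref{Carleson}.
\end{proof}

\begin{lemma}
The space $X$ satisfies the WCD and is weakly $(p-1)$-acyclic.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, we take $t_1\le t_0$ small and $T$ large, and consider a pair
$(x,r)\notin\cB(t_1,T)$. If $r<t_1$, then by \eqref{small} the ball $B(x,r)$ is
contractible and \eqref{cd} holds with $\sigma=\mu/\omega_k$.

Otherwise $r>T$ and $u(x)>4r$. Take $\sigma=\mu/v$. For $y\in B(x,r)$ and $t\le r$ we
have $u(y)\ge t+1$. By \eqref{large} there is $T_1$, depending on $\varepsilon$, such
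that $|\sigma(B(y,t))-t^k|\le\varepsilon t^k$ when $t\ge T_1$. When $t\le T_1$ the
left-hand side is at most $CT_1^k$, which is less than $\varepsilon r^k$ if $T$ is large
enough. So \eqref{cd} holds. We only used the two measures $\mu/\omega_k$ and $\mu/v$,
which are Ahlfors regular, and the WCD follows.

In this second case, \eqref{product}, Pansu's theorem and the inequality $d_G\le d_c$
also give
\[
B(x,r)\subset B_c(P(x),2r)\times S^p\subset B(x,3r)
\]
if $T$ is large. The middle set is homotopy equivalent to $S^p$, whose reduced homology
vanishes in degrees $j\le p-1$. So $(x,r)\in\Gac(p-1,3)$ in both cases.
\end{proof}

\begin{lemma}\label{l:notUR}
The space $X$ is not uniformly rectifiable.
\end{lemma}

\begin{proof}
Suppose that it is, and fix $x\in X$. For each integer $j\ge1$ there are a set
$F_j\subset\R^k\cap B(0,j)$ and an $L$-Lipschitz map $g_j:F_j\to B(x,j)$ such that
$\mu(g_j(F_j))\ge\theta j^k$. Define $h_j:j^{-1}F_j\to G$ by
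\[
h_j(y)=\delta_{1/j}\big(P(x)^{-1}P(g_j(jy))\big).
\]
By \eqref{pansu}, the maps $h_j$ take their values in a fixed compact set, and
\[
d_c(h_j(y),h_j(y'))\le2L|y-y'|+C/j.
\]
So, along a subsequence, the closures of their graphs converge for the Hausdorff
distance to the graph of a $2L$-Lipschitz map $h:F\to(G,d_c)$, where $F\subset\R^k$ is
compact.

By \eqref{push}, the $1$-neighborhood of $P(g_j(F_j))$ for $d_G$ has a measure at least
$C^{-1}\theta j^k$. We translate it, apply $\delta_{1/j}$, and use \eqref{pansu}. We find
that the $(C/j)$-neighborhood, for $d_c$, of the image of $h_j$ has a measure at least
$C^{-1}\theta$. Thus every neighborhood of the compact set $h(F)$ has a measure at least
$C^{-1}\theta$, and $\lambda(h(F))>0$. This contradicts \eqref{unrect}.
\end{proof}

Since $p-1=s(s-1)/2-1$, the last three lemmas prove Theorem \ref{t:neg}.

\subsection{An example which is not geodesic}

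\begin{example}\label{ex}
For each $k\ge2$ there is a complete metric on $\R^k$ which is Ahlfors regular, weakly
$(k-2)$-acyclic, and satisfies the WCD, but is not uniformly rectifiable.
\end{example}

Take the capped cylinder $\Sigma$ with $p=k-1$. Let $d_\Sigma$ be its Riemannian
distance and $u$ its first coordinate, and use the distance
$d=\min(d_\Sigma,d_\Sigma^{1/k})$. The small balls and the measure $\mu$ are the
Riemannian ones, so \eqref{small} holds. For $t\ge1$, $B(y,t)$ is the Riemannian ball of
radius $t^k$. Its measure is comparable to $t^k$, and is $2\H^{k-1}(S^{k-1})t^k+O(1)$
when $u(y)\ge t^k+1$. In that case, and if $t$ is large, there is also a product of an
interval by $S^{k-1}$ between $B(y,t)$ and $B(y,2t)$. The pairs with $t\ge1$ and
$u(y)\le3t^k$ form a Carleson set, because $\mu(\{u\le3t^k\})\le Ct^k$. The WCD and the
weak $(k-2)$-acyclicity follow as before.

If this space were uniformly rectifiable, the proof of Lemma \ref{l:notUR}, with $u$ in
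the role of $P$, would give a Lipschitz map from a compact subset of $\R^k$ onto a set
of positive $\H^k$-measure in the snowflaked line $(\R,|\cdot|^{1/k})$. By Kirchheim's
theorem \cite{Kirchheim}, such a map is bi-Lipschitz on some set of positive measure.
A blow-up at a density point of that set would give a bi-Lipschitz embedding of $\R^k$
into the snowflaked line. This is impossible, since the snowflaked line contains no
nonconstant rectifiable curve.

\end{document}
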